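# A pointwise proof of the Brown–Ott inequality for Brascamp–Lieb forms with power weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Ott proved a power-weighted Brascamp–Lieb inequality for vectors in general position. We give a short proof of their theorem, including every equality case it allows. We bound the integrand pointwise by sorting finitely many numbers, and then integrate with Tonelli's theorem. No unweighted Brascamp–Lieb inequality, interpolation, Lorentz space or induction is used. The method also gives nearly necessary and sufficient conditions for arbitrary vectors, which answers a question of Brown and Ott.

## 1. Introduction

Fix $k\ge1$ and nonzero, pairwise non-collinear vectors $v_1,\dots,v_N\in\mathbb R^m$. For $v\in\mathbb R^m$ and $x=(x^1,\dots,x^m)\in(\mathbb R^k)^m$, put $v\cdot x=\sum_i v^ix^i\in\mathbb R^k$. We study the inequality

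$$
\Lambda(f_1,\dots,f_N):=\int_{\mathbb R^{mk}}\prod_{j=1}^N f_j(v_j\cdot x)\,dx\;\le\; C\prod_{j=1}^N\big\||\cdot|^{\lambda_j}f_j\big\|_{L^{p_j}(\mathbb R^k)} \tag{1}
$$

for nonnegative measurable $f_j$, where $1<p_j<\infty$ and $\lambda_j\in\mathbb R$. Throughout, we write

$$s_j=1/p_j,\qquad t_j=\lambda_j/k.$$

The vectors are *generic* if any $m$ of them form a basis of $\mathbb R^m$.

**Theorem 1** (Brown–Ott [5, Theorem 1.3]). *Suppose the vectors are generic and*

- (a) $\sum_j(s_j+t_j)=m$;
- (b) $\sum_{v_j\notin V}(s_j+t_j)>m-\dim V$ *for every nonzero proper subspace* $V\subset\mathbb R^m$;
- (c) $\sum_{v_j\notin V}t_j\ge0$ *for every subspace* $V\subseteq\mathbb R^m$;
- (d) $\sum_j s_j\ge1$.

*Then (1) holds.*

### Previous work

The unweighted inequality was characterized by Barthe [1] and, for general linear maps, by Bennett, Carbery, Christ and Tao [2]. Theorem 1 was proved for $m=2$ by Brown, Lee and Ott [4], and for all $m$, along the same lines, in [5]. Brown and Ott also showed that (a), (c), (d) and the non-strict form of (b) are necessary.

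To my knowledge, the proof in [5] is the only earlier proof of Theorem 1. It has five ingredients:

1. the finiteness theorem of [2];
2. a tensor argument from [4], which passes from $k=1$ to all $k$;
3. the Brascamp–Lieb inequality in Lorentz spaces [3], which rests on the multilinear interpolation of Christ [6] and Janson [8];
4. O'Neil's Hölder inequality in Lorentz spaces [10];
5. an induction on the number of negative $\lambda_j$, in which each step repeatedly redistributes the exponents and rechecks (b) and (c).

Recently Zhou, Yang and Wang [12] characterized the boundedness, including all endpoints, of the forms with integrand $\prod_i f_i(x_i)|x_i|^{-\alpha_{ii}}\prod_{i<j}|x_i-x_j|^{-\alpha_{ij}}$. There the arbitrary functions are attached only to the coordinate vectors, so their theorem does not contain Theorem 1.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It needs none of the five ingredients above, and it treats all $k$ and all signs of the $\lambda_j$ at once. Its only analytic tools are Tonelli's theorem, a linear change of variables and polar coordinates.

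As a by-product we can remove genericity, which is the first open problem listed in [5]. For a subspace $V$, write $s(V)=\sum_{v_j\in V}s_j$ and $t(V)=\sum_{v_j\in V}t_j$.

**Theorem 2.** *Let $m\ge2$ and let the vectors span $\mathbb R^m$. Consider the condition*

- (e) $s(W)+t(V)<\dim W$ *for all subspaces $V\subseteq W$ with $W$ nonzero and proper.*

*If (a), (c), (d) and (e) hold, then (1) holds. Conversely, (1) implies (a), (c), (d) and the non-strict form of (e).*

Theorem 2 is proved in Section 3 and is not used in the proof of Theorem 1.

### Sources of the ideas

Treating a power of $|y|$ as a weak-type function goes back at least to O'Neil [10]. Comparing weights through linear relations among the $v_j$, as in (3) below, is also the starting point of the reductions in [4, 5]. Keeping the $m$ largest factors is Edmonds's greedy algorithm [7], whose relevance is suggested by Barthe's description of the unweighted exponents as the convex hull of the bases [1]. A similar choice of factors appears in Lieb and Loss's layer-cake proof of the Hardy–Littlewood–Sobolev inequality [9, §4.3]. Greedy spanning trees are used in [12].

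## 2. Proof of Theorem 1

Constants depend only on $k$, the vectors and the exponents. We will relabel the indices in ways that depend on $x$. This is harmless because there are only finitely many labelings.

**Setup.** By (d) we have $N\ge2$, so $m\ge2$. Subtracting (b) with $V=\mathbb Rv_j$ from (a) gives $s_j+t_j<1$. In particular $N>m$, so any $m$ or fewer of the vectors are independent. Since also $s_j<1$, there is $\delta>0$ with

$$
s_j+\max(t_j,0)\le1-\delta\qquad\text{for all }j. \tag{2}
$$

By homogeneity we may assume that each $g_j=(|\cdot|^{\lambda_j}f_j)^{p_j}$ has integral $1$. We may also take it to be finite everywhere. Fix $x$ such that all $y_j=v_j\cdot x$ are nonzero, which excludes only a null set, and put

$$
u_j=g_j(y_j),\qquad w_j=|y_j|^{-k},\qquad z_j=\max(u_j,w_j).
$$

The integrand in (1) is $P$, and we compare it with $Q$, where

$$
P=\prod_j u_j^{s_j}w_j^{t_j},\qquad Q=\prod_j z_j^{s_j}w_j^{t_j}.
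$$

If $v_i$ is a linear combination of $(v_j)_{j\in J}$, then $|y_i|\le C\max_{j\in J}|y_j|$ by the triangle inequality. So there is a constant $c\in(0,1]$ such that

$$
v_i\in\operatorname{span}\{v_j:j\in J\}\quad\Longrightarrow\quad w_i\ge c\min_{j\in J}w_j. \tag{3}
$$

The plan is to bound $P$ by a product of $m$ of the $z_j$. As a function of $y_j$, each $z_j$ fails to be integrable only logarithmically. We repair this with a decaying factor for $m-1$ of the variables, and by replacing $z_j$ with $u_j$ for the remaining one.

**Step 1: the weights.** We claim that for every $\rho>0$,

$$
\prod_j\min(1,w_j/\rho)^{t_j}\le C. \tag{4}
$$

For this step only, label so that $w_1\ge\dots\ge w_N$. Put $b_j=\min(1,w_j/\rho)$ and $b_0=1$. Then

$$
\prod_{j=1}^N b_j^{t_j}=\prod_{i=1}^N\Big(\frac{b_i}{b_{i-1}}\Big)^{t_i+\dots+t_N},
$$

and every ratio $b_i/b_{i-1}$ is at most $1$.

If $i\le m$, the span of $v_1,\dots,v_{i-1}$ contains no other $v_j$. By (c) the $i$th exponent is nonnegative, so the $i$th factor is at most $1$. If $i>m$, then (3) gives $w_i\ge cw_m\ge cw_{i-1}$. The ratio then lies in $[c,1]$, so the $i$th factor is bounded. This proves (4).

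**Step 2: keep the $m$ largest factors.** From now on, label so that $z_1\ge\dots\ge z_N$, and take $\rho=z_m$. Write $w_j/\rho=\max(1,w_j/\rho)\min(1,w_j/\rho)$. Since $w_j\le z_j$, (2) gives

$$
(z_j/\rho)^{s_j}(w_j/\rho)^{t_j}\le\max(1,z_j/\rho)^{1-\delta}\,\min(1,w_j/\rho)^{t_j}.
$$

Multiply over $j$ and use (a) and (4):

$$
Q\le C\,z_m^m\prod_{j=1}^m\Big(\frac{z_j}{z_m}\Big)^{1-\delta}\le C\,z_1\cdots z_m\Big(\frac{z_m}{z_1}\Big)^{\delta}. \tag{5}
$$

**Step 3: recover one integrable factor.** Let $l$ be the smallest index at which $u_j/z_j$ is maximal. These ratios are at most $1$, so (d) gives

$$
P=Q\prod_j(u_j/z_j)^{s_j}\le\frac{u_l}{z_l}\,Q. \tag{6}
$$

Put $n=\max(l,m)$ and $B=\{1,\dots,m-1,n\}$, so that $l\in B$.

We have $z_n\ge cz_m$. This is trivial if $l\le m$. If $l>m$, then every $j\le m$ has $u_j/z_j<1$, that is, $z_j=w_j$. Hence (3) gives $z_l\ge w_l\ge c\min_{j\le m}w_j=cz_m$.

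We may therefore replace $z_m$ by $z_n$ on the right of (5):

$$
Q\le C\Big(\frac{\min_{j\in B}z_j}{\max_{j\in B}z_j}\Big)^{\delta}\prod_{j\in B}z_j. \tag{7}
$$

Let $\varepsilon=\delta/(m-1)$ and $\varphi(r)=\min(r,1/r)^\varepsilon$. For each $j\in B$, the fraction in (7) is at most $\min(z_j/z_l,\,z_l/z_j)$. So (6) and (7) give

$$
P\le C\,u_l\prod_{j\in B\setminus\{l\}}z_j\,\varphi(z_j/z_l). \tag{8}
$$

**Step 4: integrate.** Return to the original labels. The pair $(B,l)$ depends on $x$ but has only finitely many values. It therefore suffices to bound the integral over $\mathbb R^{mk}$ of the right side of (8), for each fixed basis $(v_j)_{j\in B}$ and each $l\in B$.

Use $(y_j)_{j\in B}$ as linear coordinates on $\mathbb R^{mk}$. Each $z_j$ depends only on $y_j$, and at every point it equals $g_j(y_j)$ or $|y_j|^{-k}$. Since $\varphi\le1$, for every $\rho>0$ we have

$$
\int_{\mathbb R^k}z_j\,\varphi(z_j/\rho)\,dy_j
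\le\int_{\mathbb R^k} g_j+\int_{\mathbb R^k}\varphi\Big(\frac{|y|^{-k}}{\rho}\Big)\frac{dy}{|y|^k}
=1+\omega_k\int_0^\infty\varphi(r)\frac{dr}{r}
=1+\frac{2\omega_k}{\varepsilon},
$$

where $\omega_k$ is the volume of the unit ball. This bound does not depend on $\rho$.

Fix $y_l$ and apply the bound, with $\rho=z_l$, to each of the other $m-1$ variables. What remains is $\int u_l\,dy_l=1$. Hence $\int P\,dx\le C$, which is (1). ∎

**Remark.** The proof also allows some $p_j$ to be infinite. For such $j$, normalize so that $f_j\le|\cdot|^{-\lambda_j}$, set $g_j=0$, and read $0^0$ as $1$. With the vectors $e_1,e_2,e_1-e_2$ and $p_3=\infty$, this gives the Stein–Weiss inequality [11].

## 3. Arbitrary vectors: proof of Theorem 2

### Sufficiency

Keep the notation $u_j,w_j,z_j,P,Q$. Neither (3), nor (6), nor the passage from (7) to (1) used genericity. So it suffices to prove (7) for some basis $B$ containing an index $l$ that maximizes $u_j/z_j$.

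The two sides of (e) take only finitely many values. We can therefore choose $\delta>0$ such that $s(W)+t(V)\le\dim W-\delta$ for all pairs in (e). For $W=\mathbb R^m$, conditions (a) and (c) give $s(W)+t(V)\le\dim W$.

Label so that $z_1\ge\dots\ge z_N$. Take the greedy basis

$$A=\{i:\ v_i\notin\operatorname{span}(v_1,\dots,v_{i-1})\},$$

and let $n=\max A$. Note that $1\in A$. Put $\rho=\min_jw_j$. By (a),

$$
\log\frac{Q}{\rho^m}=\int_\rho^{z_1}\Big(\sum_{z_j>\tau}s_j+\sum_{w_j>\tau}t_j\Big)\frac{d\tau}{\tau}.
$$

For $\rho<\tau<z_1$, consider the nested subspaces

$$V_\tau=\operatorname{span}\{v_j:w_j>\tau\}\ \subseteq\ W_\tau=\operatorname{span}\{v_j:z_j>\tau\}.$$

The first sum in the integral is at most $s(W_\tau)$. By (3), the second sum equals $t(V_\tau)$ unless $\tau\in\bigcup_j[w_j,w_j/c]$. This exceptional set has $d\tau/\tau$-measure at most $N\log(1/c)$.

By the choice of $A$, we have $\dim W_\tau=\#\{j\in A:z_j>\tau\}$. In particular, $W_\tau$ is nonzero and proper for $z_n<\tau<z_1$, and it equals $\mathbb R^m$ for $\tau<z_n$. Therefore

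$$
\log\frac{Q}{\rho^m}\le C+\int_\rho^{z_1}\dim W_\tau\,\frac{d\tau}{\tau}-\delta\log\frac{z_1}{z_n}
=C+\sum_{j\in A}\log\frac{z_j}{\rho}-\delta\log\frac{z_1}{z_n}.
$$

This is (7) with $A$ in place of $B$. If $A$ contains a maximizer of $u_j/z_j$, we are done.

Otherwise $z_j=w_j$ for all $j\in A$. Let $l$ be any maximizer. Expand $v_l$ in the basis $A$, and let $i$ be the largest index with a nonzero coefficient. Since $l\notin A$, we have $i<l$. By (3),

$$z_i\ge z_l\ge w_l\ge cz_i.$$

So $B=(A\setminus\{i\})\cup\{l\}$ is a basis, and passing from $A$ to $B$ changes the right side of (7) by a bounded factor. This proves sufficiency.

### Necessity

Assume (1). A real vector space is not a finite union of proper subspaces, so we can choose $a\in\mathbb R^{mk}$ with $v_j\cdot a\ne0$ for all $j$.

The necessity of (a), (c) and (d) is due to Brown and Ott [5], but we include the short arguments. Let $f_j(y)=|y|^{-k(s_j+t_j)}\mathbf 1_{1\le|y|\le R}$ with $R$ large. On a narrow cone about $a$, all $|v_j\cdot x|$ are comparable to $|x|$, so $\Lambda>0$. Dilating all the $f_j$ by a common factor then forces (a). Given (a), integration over the cone yields $\Lambda\ge C^{-1}\log R$. The right side of (1) is $C(\log R)^{\sum s_j}$, which forces (d).

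Now let $V\subseteq W$ be any subspaces. Put $X_V=\{x:v\cdot x=0\text{ for all }v\in V\}$, and define $X_W$ likewise, so that $\dim X_W=k(m-\dim W)$. Choose $b\in X_V$ with $v_j\cdot b\ne0$ whenever $v_j\notin V$. For a small fixed $\eta>0$ and large $R$, let

$$
S_R=\{a+x'+R(b+x''):\ x'\in\mathbb R^{mk},\ x''\in X_W,\ |x'|<\eta,\ |x''|<\eta\}.
$$

Let $f_j$ be the indicator of $v_j\cdot S_R$. Then $\Lambda\ge|S_R|\ge C^{-1}R^{k(m-\dim W)}$. The sets $v_j\cdot S_R$ and the weighted norms of the $f_j$ have the following sizes.

| Position of $v_j$ | Distance of points from $0$ | Measure | Weighted norm |
|---|---|---|---|
| in $V$ | $\approx1$ | $O(1)$ | $O(1)$ |
| in $W\setminus V$ | $\approx R$ | $O(1)$ | $O(R^{kt_j})$ |
| outside $W$ | $\approx R$ | $O(R^k)$ | $O(R^{k(s_j+t_j)})$ |

By (a), the product of the norms is $O(R^{k(m-s(W)-t(V))})$. Letting $R\to\infty$ in (1) gives

$$s(W)+t(V)\le\dim W.$$

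This contains the non-strict form of (e). For $W=\mathbb R^m$ it is (c). ∎

### Two consequences

**Theorem 1 is false without genericity.** In [5, §4], Brown and Ott consider $k=1$, the vectors $e_1,\ e_1+e_2,\ e_1+e_3,\ e_1-e_2,\ e_1-e_3$, and

$$s=\tfrac1{15}(11,6,10,6,10),\qquad t=\tfrac1{15}(-2,2,0,2,0).$$

They observe that (a)–(d) hold but that their method does not give (1). In fact (1) fails here. For $V=\{0\}$ and $W=\operatorname{span}(e_1,e_3)$, we have $s(W)+t(V)=31/15>2$.

**Theorem 2 determines the admissible exponents up to closure.** If $\mathbb R^m=W\oplus W'$ with $W,W'$ nonzero and every $v_j\in W\cup W'$, then $\Lambda$ factors into two smaller forms. Suppose there is no such splitting.

Let $s_j^*>0$ be the proportion of bases, chosen from the given vectors, that contain $v_j$. Then $\sum_js_j^*=m$. For a nonzero proper subspace $W$, every basis has at most $\dim W$ members in $W$, and some basis has fewer. Indeed, suppose a basis has exactly $\dim W$ members in $W$, and let $W'$ be the span of its other members. Some $v_j$ lies outside $W\cup W'$, and it can be exchanged for a member lying in $W$.

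Thus $s^*(W)<\dim W$, and in particular $s_j^*<1$. So $(s^*,0)$ satisfies (a), (c), (d) and (e). These conditions are linear. Hence any point satisfying the necessary conditions of Theorem 2 is a limit, along the segment to $(s^*,0)$, of points where (1) holds. We do not decide the cases of equality in (e).
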